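\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Ht}{\mathbb H^2_d}
\newcommand{\Hi}{\mathbb H^\infty_d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title{Frostman shifts and exceptional sets in the full Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Theta$ be a nonconstant inner function of $d\ge2$ noncommuting variables. Jury, Martin, and Shamovich asked whether, as in Frostman's theorem, almost all M\"obius transforms of $\Theta$ are Blaschke. We show that the answer is negative, and that the exceptional sets which occur are exactly the $F_\sigma$-subsets of the unit disc. In particular, it can happen that no M\"obius transform of $\Theta$ is Blaschke.

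More precisely, the parameters for which the transform is not singular form an arbitrary subdomain of the disc, and those for which it is Blaschke form an arbitrary $G_\delta$-subset of that domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$ be an integer, and let $\Ht$ be the full Fock space, that is, the Hilbert space of formal power series $f=\sum_\omega \hat f(\omega)z^\omega$ in noncommuting variables $z_1,\dots,z_d$ with
$$\|f\|^2=\sum_\omega|\hat f(\omega)|^2<\infty .$$
Here $\omega$ runs over the words in $d$ letters, and $f(0)$ will denote the constant term. The algebra of left multipliers is
$$\Hi=\{f: fh\in\Ht \text{ for all } h\in\Ht\}.$$
We identify $f\in\Hi$ with the operator $h\mapsto fh$, and we write $\|f\|_\infty$, $f^*$, and $\sigma(f)$ for its norm, adjoint, and spectrum. A multiplier is called inner if it is an isometry. The algebra $\Hi$ is the commutant of the right shifts $h\mapsto hz_j$, so it is strongly closed and inverse closed, see \cite{DP}. Nonzero multipliers are injective, because the ring of formal power series has no zero divisors.

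The row ball consists of the $d$-tuples $Z$ of operators on a separable Hilbert space, of finite or infinite dimension, with $\|Z\|^2=\|\sum_jZ_jZ_j^*\|<1$. Every $f\in\Ht$ converges at such $Z$, and $\|f(Z)\|\le\|f\|_\infty$ for multipliers, see \cite{PoHolo}. For $0<r<1$ we put $f_r=\sum_\omega r^{|\omega|}\hat f(\omega)z^\omega$. This is a multiplier, namely the value of $f$ at the tuple of operators $(rz_1,\dots,rz_d)$.

If $\Theta$ is inner, then let
$$\cZ(\Theta)=\{g\in\Ht:\ \ker\Theta(Z)^*\subseteq\ker g(Z)^*\text{ for all $Z$ in the row ball}\}$$
be the space of functions that vanish on the zeros of $\Theta$. Following Jury, Martin, and Shamovich \cite{JMS1}, we say that $\Theta$ is \emph{Blaschke} if $\cZ(\Theta)=\Theta\Ht$, and \emph{singular} if $\cZ(\Theta)=\Ht$. By Section 3 of \cite{JMS1}, $\Theta$ is singular if and only if all $\Theta(Z)$ are invertible. Equivalently, $\Theta_r$ is invertible for every $r<1$. The main theorem of \cite{JMS1} refines the inner-outer factorization of Popescu, Arias--Popescu \cite{AP}, and Davidson--Pitts \cite{DP}. It shows that every inner function is a product
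\begin{equation}\label{equ:BS}
\Theta=BS,\qquad B\text{ Blaschke},\quad S\text{ singular}.
\end{equation}

For $w$ in the open unit disc $\D$ let $\mu_w(z)=\frac{z-w}{1-\overline wz}$. The inner functions $\mu_w(\Theta)$ are the Frostman shifts of $\Theta$. For nonconstant $\Theta$ we consider the sets
\begin{align*}
\Omega(\Theta)&=\{w\in\D:\mu_w(\Theta)\text{ is not singular}\},\\
G(\Theta)&=\{w\in\D:\mu_w(\Theta)\text{ is Blaschke}\}.
\end{align*}
The first one plays the role of the range of $\Theta$, and $\D\setminus G(\Theta)$ is called the exceptional set. In one variable Frostman's theorem says that the exceptional set has logarithmic capacity $0$, see \cite{Fr} or \cite{Ga}, Theorem II.6.4. It is also known to be an $F_\sigma$-set, see \cite{MP}.

In the Outlook section of \cite{JMS1} the authors ask whether Frostman's theorem has a noncommutative analogue. There are positive results for functions that are regular at the boundary. By Theorem 6.10 of \cite{JMS1}, an inner function that is a limit of polynomials in the multiplier norm is Blaschke, and so its exceptional set is empty. In \cite{JMS2} it was shown that this covers the inner factors of all rational functions in $\Ht$. Frostman shifts also appear in the model theory of row contractions, see \cite{MS}. We do not know of earlier results on the size of the exceptional set of a general inner function. Our main theorem answers the question by determining all pairs $(\Omega(\Theta),G(\Theta))$.

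\begin{thm}\label{thm:main}
Let $d\ge2$ and $\Omega,G\subseteq\D$. The following two conditions are equivalent.
\begin{enumerate}
\item There is a nonconstant inner function $\Theta\in\Hi$ with $\Omega(\Theta)=\Omega$ and $G(\Theta)=G$.
\item $\Omega$ is nonempty, open, and connected, and $G$ is a $G_\delta$-subset of $\Omega$.
\end{enumerate}
\end{thm}

The proof will be completed in Section \ref{sec:main}. With $\Omega=\D$ we obtain a description of the exceptional sets.

\begin{cor}\label{cor:Fsigma}
Let $d\ge 2$. A subset of $\D$ is the exceptional set of a nonconstant inner function in $\Hi$ if and only if it is an $F_\sigma$-set.
\end{cor}

Thus, no form of Frostman's theorem survives, whether smallness is measured by capacity, area, or category. There is an inner function without any Blaschke shift. There is also a Blaschke function $B$ such that $\mu_w(B)$ fails to be Blaschke for every $w\ne0$.

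The construction behind Theorem \ref{thm:main} is inductive. If one only wants an exceptional set with interior, then a formula can be given. Write
$$\tau_N(z)=\frac{1+z+\dots+z^{N-1}}{\sqrt N}.$$

\begin{thm}\label{thm:example}
Let $0<\eps<1$, and let $N_0,N_1,\dots$ be positive integers with $\sum_k(2/N_k)^{1/8}<\eps$. Then
$$\Theta=\sum_{k=0}^\infty\tau_{N_k}(z_1)\,z_2^{k+1}z_1\Big(\frac{1+z_1}2\Big)^k\,\frac{1-z_1}2$$
is inner, and there is $b\in\Hi$ with $\|b\|_\infty<\eps$ and
$$(1-z_1)^{1/4}\,\Theta=b\,(1-z_1)^{1/4}.$$
In particular, $\mu_w(\Theta)$ is singular whenever $\eps\le|w|<1$.
\end{thm}

This example has a consequence for cyclic vectors. A function $F\in\Ht$ is called outer if the products $Fp$ with polynomials $p$ are dense in $\Ht$. A rational function in $\Ht$ is outer as soon as all its values are invertible, see \cite{JMS2}, Theorem C. For general functions even a uniform bound on the inverses does not suffice.

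\begin{cor}\label{cor:cyclic}
There is $F\in\Ht$ such that $F^{-1}\in\Hi$, but $F$ is not outer.
\end{cor}

Theorem \ref{thm:example} and Corollary \ref{cor:cyclic} are proved in Section \ref{sec:example}. Section \ref{sec:test} contains a numerical test for the Blaschke property, and Section \ref{sec:approx} contains the inductive step for Theorem \ref{thm:main}.

\section{Shifts with orthogonal ranges and the proof of Theorem \ref{thm:example}}\label{sec:example}

Throughout the paper we will use the monomials
$$x_k=z_2^{k-1}z_1,\qquad k\ge1.$$
None of them is an initial segment of another one. Hence $x_j^*x_k=0$ for $j\ne k$, and each $x_k$ is a unilateral shift. Substituting such monomials into functions of one variable is a familiar source of examples, see \cite{AP}.

Let $s$ be one of the $x_k$. The Wold decomposition identifies $\Ht$ with $H^2(\D,\ker s^*)$. Thus, for each $h\in\Ht$ there is an absolutely continuous measure $\nu_h$ on $\T=\partial\D$ such that
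\begin{equation}\label{equ:spectral}
\|\psi(s)h\|^2=\int_\T|\psi|^2\,d\nu_h,\qquad\psi\in H^\infty(\D).
\end{equation}
Furthermore,
\begin{equation}\label{equ:wandering}
\langle\psi(s)\xi,\psi(s)\eta\rangle=\|\psi\|_{H^2}^2\langle\xi,\eta\rangle,\qquad\xi,\eta\in\ker s^*.
\end{equation}
We also note that
\begin{equation}\label{equ:tau}
\|\tau_N\|_{H^2}=1,\qquad\|(1-z)\tau_N\|_{H^2}^2=2/N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $s=x_1$, $U_k=\tau_{N_k}(s)x_{k+2}$, and $\beta_k(z)=(\frac{1+z}2)^k\frac{1-z}2$, so that $\Theta=\sum_kU_k\beta_k(s)$. By \eqref{equ:wandering} the $U_k$ are isometries with mutually orthogonal ranges. On $\T$ we have $|\frac{1+z}2|^2+|\frac{1-z}2|^2=1$, and therefore $\sum_k|\beta_k|^2=1$ on $\T\setminus\{1\}$. It follows from \eqref{equ:spectral} that the series converges strongly and that
$$\|\Theta h\|^2=\sum_k\|\beta_k(s)h\|^2=\|h\|^2.$$

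Now let $q(z)=(1-z)^{1/4}$. Then $|\beta_k/q|\le1$ in $\D$. Jensen's inequality for the probability measure $|\tau_N|^2\frac{|dz|}{2\pi}$ and \eqref{equ:tau} give $\|q\tau_N\|^2_{H^2}\le(2/N)^{1/4}$. Hence $\|q(s)U_k\|_\infty\le(2/N_k)^{1/8}$ by \eqref{equ:wandering}, and
$$b=\sum_kq(s)U_k\,(\beta_k/q)(s)$$
satisfies $\|b\|_\infty<\eps$ and $q(s)\Theta=bq(s)$. If $Z$ is in the row ball, then $q(Z_1)$ is invertible, so $\Theta(Z)$ is similar to $b(Z)$. Thus $\Theta(Z)-w$ is invertible for $|w|\ge\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
We keep the notation of the previous proof and fix $w$ with $\eps<|w|<1$. Since $1/q\in H^2(\D)$, the series $F=(\Theta-w)q(s)^{-1}$ belongs to $\Ht$. It equals $q(s)^{-1}(b-w)$, and hence $F^{-1}=(b-w)^{-1}q(s)\in\Hi$.

On the other hand, $\Theta^*1=0$. So $\sum_{k\ge0}\overline w^k\Theta^k$ is a nonzero vector in the kernel of $(\Theta-w)^*$, and it is orthogonal to all $Fp$.
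\end{proof}

\section{A test for the Blaschke property}\label{sec:test}

Let $\cB$ be the closed unit ball of $\Hi$. We equip it with the weak topology of $\Ht$. On $\cB$ this is the topology of coefficientwise convergence, and it is compact and metrizable. The two norms $\|\cdot\|$ and $\|\cdot\|_\infty$ agree on homogeneous polynomials. So if $f^{[k]}$ are the homogeneous parts of $f\in\Ht$, then
\begin{equation}\label{equ:dilation}
\|f_r\|_\infty\le\sum_kr^k\|f^{[k]}\|\le(1-r^2)^{-1/2}\|f\|.
\end{equation}
It follows that weak convergence $f_n\to f$ in $\cB$ implies $\|(f_n)_r-f_r\|_\infty\to0$ for each $r<1$. By von Neumann's inequality and the expansion $\mu_w(f)=(f-w)\sum_k\overline w^kf^k$, the map $(f,w)\mapsto\mu_w(f)$ is continuous from $\cB\times\D$ to $\cB$. The same is true for the strong operator topology on $\cB$.

For $f\in\Hi$ define the Szeg\H o infimum
$$\Delta(f)=\inf\{\|fh\|:h\in\Ht,\ h(0)=1\}.$$
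Infima of this type were studied on the Fock space by Popescu \cite{PoEnt}. We say that $f$ is bounded below if $\|fh\|\ge c\|h\|$ for some $c>0$ and all $h\in\Ht$.

\begin{lem}\label{lem:Delta}
Let $f,f_n,g\in\Hi$.
\begin{enumerate}
\item[(a)] $\Delta(f_r)\le\Delta(f)\le\|f\|$.
\item[(b)] If $g$ is invertible, then $\Delta(fg)=\Delta(f)|g(0)|$.
\item[(c)] If $f_n\to f$ strongly, then $\limsup\Delta(f_n)\le\Delta(f)$.
\item[(d)] If $\|f_n-f\|_\infty\to0$ and $f$ is bounded below, then $\Delta(f_n)\to\Delta(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) use $\|f_rh_r\|\le\|fh\|$ and the choice $h=1$. For (b) observe that $h\mapsto gh/g(0)$ is a bijection of $\{h:h(0)=1\}$. Part (c) holds because $\Delta$ is an infimum of strongly continuous functions. In (d) the quotients $\|f_nh\|/\|fh\|$ tend to $1$ uniformly in $h\ne0$.
\end{proof}

By (a) the function $r\mapsto\Delta(f_r)$ is nondecreasing. We set
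$$\delta(f)=\lim_{r\to1}\Delta(f_r),$$
and we have $\delta(f)\le\Delta(f)\le\|f\|$. In one variable $\Delta(f)=\exp\int_\T\log|f|\frac{|dz|}{2\pi}$. Thus, part (c) of the next theorem extends the classical characterization of Blaschke products (\cite{Ga}, Theorem II.2.4), while part (b) is a form of Hurwitz's theorem.

\begin{thm}\label{thm:test}
\begin{enumerate}
\item[(a)] The function $\delta$ is lower semicontinuous on $\cB$.
\item[(b)] The set of nonzero $f\in\cB$ such that $f_r$ is noninvertible for some $r<1$ is open in $\cB$.
\item[(c)] An inner function $\Theta$ is Blaschke if and only if $\delta(\Theta)=1$. If $\Theta$ is singular, then $\delta(\Theta)=|\Theta(0)|$.
\end{enumerate}
\end{thm}

The proof needs a substitute for the fact that the zeros of an analytic function in $\D$ lie on countably many circles. We will obtain it from an inequality of the type introduced by Ionescu Tulcea and Marinescu \cite{ITM}, applied to the backward shift realization of $f^{-1}$.

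\begin{lem}\label{lem:radii}
If $f\in\Ht$ is nonzero, then $f_r$ is bounded below for all but countably many $r\in(0,1)$.
\end{lem}

\begin{proof}
Let $l$ be the lowest degree that occurs in $f$. Then $f=\sum_{|\omega|=l}z^\omega f^\omega$, where some $f^\omega$ has a nonzero constant term, and $\|f_rh\|\ge r^l\|(f^\omega)_rh\|$. So we may assume that $f(0)=1$.

Define bounded operators $A_1,\dots,A_d$ on $\Ht$ by
$$g=g(0)f+\sum_jz_jA_jg.$$
They satisfy
\begin{equation}\label{equ:A}
\Big(\sum_j\|A_jg\|^2\Big)^{1/2}=\|g-g(0)f\|\le\|g\|+\|f\|\,|g(0)|.
\end{equation}
Suppose that $f_r$ is not bounded below, and choose unit vectors $h_i$ with $f_rh_i\to0$. Put $p_r(g)=\lim_i\|g_rh_i\|$, where the limit is taken along a free ultrafilter. By \eqref{equ:dilation} this is a continuous Hilbert seminorm on $\Ht$, and $p_r(1)=1$. Since
$$g_rh_i=g(0)f_rh_i+r\sum_jz_j(A_jg)_rh_i,$$
we have $p_r(g)^2=r^2\sum_jp_r(A_jg)^2$. By iteration,
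\begin{equation}\label{equ:growth}
\sum_{|\omega|=n}p_r(A^\omega g)^2=r^{-2n}p_r(g)^2,\qquad n\ge0.
\end{equation}

Let $r_1>\dots>r_m$ be radii at which $f_r$ is not bounded below. It will be enough to show that
\begin{equation}\label{equ:count}
\sum_{k=1}^m\Big(\frac1{r_k}-1\Big)^2\le\|f\|^2.
\end{equation}
Set $\cN_0=\Ht$ and $\cN_k=\{g:p_{r_1}(g)=\dots=p_{r_k}(g)=0\}$. These closed subspaces decrease, and by \eqref{equ:growth} they are invariant under all $A_j$.

We claim that $\cN_k\ne\cN_{k-1}$ for $1\le k\le m$. Write $\sum_{i<k}p_{r_i}(g)^2=\|Xg\|^2$ with a bounded positive operator $X$, and let $P$ be the projection onto $\cN_{k-1}^\perp=\overline{\ran X}$. Choose $\eps>0$ with $t=1+\eps\|f\|<1/r_k$, and choose $u$ with $\|P1-Xu\|\le\eps$. Then
$$|(Pg)(0)|=|\langle Pg,P1\rangle|\le\eps\|Pg\|+\|u\|\,\|Xg\|.$$
Since $PA_j=PA_jP$, inequality \eqref{equ:A} yields a constant $C$ with
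$$\Big(\sum_j\|PA_jg\|^2\Big)^{1/2}\le t\|Pg\|+C\|Xg\|.$$
By Minkowski's inequality and \eqref{equ:growth}, the numbers $a_n=(\sum_{|\omega|=n}\|PA^\omega1\|^2)^{1/2}$ satisfy
$$a_{n+1}\le ta_n+C\Big(\sum_{i<k}r_i^{-2n}\Big)^{1/2}.$$
Hence $r_k^na_n\to0$. If we had $\cN_k=\cN_{k-1}$, then $p_{r_k}(g)=p_{r_k}(Pg)\le C'\|Pg\|$, and \eqref{equ:growth} would give $r_k^{-n}\le C'a_n$. This proves the claim.

Let $Q_k\ne0$ be the projection onto $\cN_{k-1}\ominus\cN_k$. For $g\in\cN_{k-1}$ we have
$$Q_kA_jg=Q_kA_jQ_kg,\qquad p_{r_k}(g)\le C'\|Q_kg\|,\qquad|(Q_kg)(0)|\le\|Q_k1\|\,\|Q_kg\|.$$
Thus \eqref{equ:growth} and $n$ applications of \eqref{equ:A} imply that
$$r_k^{-n}p_{r_k}(g)\le C'\Big(\sum_{|\omega|=n}\|Q_kA^\omega g\|^2\Big)^{1/2}\le C'\big(1+\|f\|\,\|Q_k1\|\big)^n\|Q_kg\|.$$
We take $g\in\cN_{k-1}\setminus\cN_k$ and let $n\to\infty$ to obtain $1/r_k-1\le\|f\|\,\|Q_k1\|$. The $Q_k$ are mutually orthogonal, so \eqref{equ:count} follows from Bessel's inequality.
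\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $f_n\to f$ in $\cB$. Since $\delta(0)=0$, we may assume in (a) as well as in (b) that $f\ne0$. By Lemma \ref{lem:radii} there are $r$ arbitrarily close to $1$ such that $f_r$ is bounded below. For these $r$ Lemma \ref{lem:Delta} (d) gives
$$\liminf_n\delta(f_n)\ge\lim_n\Delta((f_n)_r)=\Delta(f_r),$$
and this proves (a).

Dilations of invertible multipliers are invertible. So if some dilation of $f$ is noninvertible, then we can find $r$ such that $f_r$ is bounded below and not onto. Such operators form a norm open set. Hence for large $n$ the operator $(f_n)_r$ is nonzero and noninvertible, which is (b).

We turn to (c). Write $\Theta=BS$ as in \eqref{equ:BS}. By Lemma \ref{lem:Delta} (b) we have $\Delta(\Theta_r)=\Delta(B_r)|S(0)|\le|S(0)|$. If $\Theta$ is singular, then we can take $B=1$, and $\delta(\Theta)=|\Theta(0)|$. If $\Theta$ is not Blaschke, then $S$ is a nonconstant unit vector, and $\delta(\Theta)\le|S(0)|<1$.

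Finally, suppose that $\Theta$ is Blaschke and that $\delta(\Theta)<c$. Choose $r_n\to1$ and $h_n\in\Ht$ with $h_n(0)=1$ such that $g_n=\Theta_{r_n}h_n$ has norm less than $c$. We may assume that $g_n\to g$ weakly. Let $t<1$ be such that $\Theta_t$ is bounded below. For large $n$ the vectors $(g_n)_{t/r_n}$ belong to the closed convex set $\{\Theta_tk:k\in\Ht,\ k(0)=1\}$, and they converge weakly to $g_t$. Hence $g_t=\Theta_tk$ with $k(0)=1$, and $g(Z)=\Theta(Z)k(Z/t)$ for $\|Z\|<t$. Since $t$ can be taken arbitrarily close to $1$, we have $g\in\cZ(\Theta)$. Thus $g=\Theta h$ for some $h\in\Ht$. The injectivity of $\Theta_t$ shows that $h_t=k$, and so $1=h(0)\le\|h\|=\|g\|\le c$. Therefore $\delta(\Theta)=1$.
\end{proof}

\section{An approximation theorem}\label{sec:approx}

Let $\cA_n$ be the closure in the multiplier norm of the polynomials in $x_1,\dots,x_n$, and let $\cA=\bigcup_n\cA_n$. For a domain $\Omega\subseteq\D$ we put
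$$\cA(\Omega)=\{b\in\cA:\|b\|_\infty<1,\ \sigma(b)\subseteq\Omega\}.$$
This is a norm open subset of $\cA$. We write $D(\lambda,\rho)=\{w\in\D:|\mu_\lambda(w)|<\rho\}$, and $\overline D(\lambda,\rho)$ for its closure.

The following theorem says that a weakly small perturbation can make $\delta(\mu_w(b))$ close to $1$ on a given disc, while upper bounds outside a larger disc are preserved.

\begin{thm}\label{thm:step}
Let $\Omega\subseteq\D$ be a domain, let $0<\rho,\theta<1$, and let $\overline D(\lambda,\rho)\subseteq\Omega$. Let $K_1,\dots,K_l$ be compact subsets of $\D\setminus\overline D(\lambda,\rho)$, let $c_1,\dots,c_l>0$, and let $\cU$ be open in $\cB$. Suppose that
$$\cC=\{b\in\cA(\Omega)\cap\cU:\ \Delta(\mu_w(b))<c_i\text{ for all }w\in K_i,\ 1\le i\le l\}$$
is nonempty.

Then there is $b'\in\cC$ such that $\delta(\mu_w(b'))>1-3\theta$ for all $w\in\overline D(\lambda,\theta\rho)$.
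\end{thm}

All notions involved are conformally invariant. Indeed, let $\mu$ be an automorphism of $\D$. The map $f\mapsto\mu(f)$ is a homeomorphism of $\cB$ for the weak and the strong topology, it preserves $\cA_n\cap\cB$, and it takes $\cA(\Omega)$ onto $\cA(\mu(\Omega))$. Moreover, $\mu_{\mu(w)}\circ\mu$ is a unimodular multiple of $\mu_w$.

For $0<\kappa<1$ we will use the rational functions
$$v_\kappa(z)=\frac{\sqrt\kappa\,(1-z)}{1-\kappa z},\qquad\alpha_\kappa(z)=\frac{1-\kappa}{1-\kappa z}=1-\sqrt\kappa\,v_\kappa(z).$$
They satisfy $|v_\kappa|^2+|\alpha_\kappa|^2=1$ on $\T$, and $v_\kappa\to1$ uniformly on compact subsets of $\T\setminus\{1\}$ as $\kappa\to1$.

Our first task is to make $b$ take the value $\lambda$ at the boundary point $1$ of a new variable.

\begin{lem}\label{lem:plant}
Let $b\in\cA(\Omega)\cap\cA_{n-1}$, $\lambda\in\Omega$, and $s=x_n$. Then $b$ is the strong limit of a sequence in $\cA(\Omega)$ whose terms have the form $\lambda+C(1-s)$ with $C\in\cA_n$.
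\end{lem}

\begin{proof}
If $\mu$ is an automorphism of $\D$, then $(\mu(z)-\mu(\lambda))/(z-\lambda)$ is analytic near $\overline\D$. So the statement is conformally invariant, and we may assume that $b(0)=0$. Then $0\in\sigma(b)\subseteq\Omega$ and $\ran b\subseteq\ker s^*$.

Let $\pi:\D\to\Omega$ be a holomorphic covering map with $\pi(0)=0$, choose $\zeta\in\D$ with $\pi(\zeta)=\lambda$, and set
$$\varphi_N(z)=\pi\Big(\zeta z\Big(\frac{1+z}2\Big)^N\Big).$$
These functions are analytic near $\overline\D$, and they map $\overline\D$ into one fixed compact subset of $\Omega$. We have $\varphi_N(0)=0$ and $\varphi_N(1)=\lambda$, and $\varphi_N\to0$ uniformly on compact subsets of $\T\setminus\{1\}$. Since $v_\kappa(1)=0$, the multiplier
$$f=\varphi_N(s)+b\,v_\kappa(s)$$
has the required form. Its two summands have orthogonal ranges, so by \eqref{equ:spectral}
$$\|f\|_\infty^2\le\max_\T\big(|\varphi_N|^2+\|b\|_\infty^2|v_\kappa|^2\big).$$
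For fixed $\kappa$ and large $N$ the maximum is less than $1$, because $v_\kappa$ is small near $1$ and $\varphi_N$ is small on the rest of $\T$. We let $\kappa\to1$ and $N\to\infty$ along a sequence for which this holds. Then $f\to b$ strongly by \eqref{equ:spectral} and dominated convergence.

It remains to show that eventually $f-w$ is invertible for all $w$ in the compact set $\overline\D\setminus\Omega$. With $\psi=v_\kappa/(\varphi_N-w)$ we have
$$f-w=(1+b\,\psi(s))(\varphi_N(s)-w).$$
The second factor is invertible, and the first one is invertible if and only if $1+\psi(s)b$ is. By \eqref{equ:wandering},
$$\big\|(1+\psi(s)b)-(1-b/w)\big\|_\infty=\|\psi+1/w\|_{H^2}\|b\|_\infty\to0$$
uniformly for $w\in\overline\D\setminus\Omega$. The inverses of $1-b/w$ exist and are uniformly bounded for these $w$, and this completes the proof.
\end{proof}

We will also use the noncommutative Fej\'er--Riesz theorem of Popescu (\cite{PoMulti}, Theorem 1.6, see also \cite{McC}): if $b$ is a polynomial in $n$ variables with multiplier norm less than $1$ on $\mathbb H^2_n$, then there is a polynomial $a$ in the same variables with $a^*a=I-b^*b$. This applies to polynomials in $x_1,\dots,x_n$, since that tuple is unitarily equivalent to a multiple of the tuple of left shifts on $\mathbb H^2_n$.

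\begin{proof}[Proof of Theorem \ref{thm:step}]
Suppose that $f\in\cC$ and that $f_j\in\cA(\Omega)$ converge strongly to $f$. If $w_j\to w$ in $K_i$, then $\limsup\Delta(\mu_{w_j}(f_j))\le\Delta(\mu_w(f))<c_i$ by Lemma \ref{lem:Delta} (c). By compactness it follows that $f_j\in\cC$ for large $j$. In particular, $\cC$ is norm open in $\cA$.

We may assume that $\lambda=0$. By Lemma \ref{lem:plant} and the preceding paragraph, $\cC$ contains an element
$$b=C(1-s),$$
where $s=x_n$ and $C$ is a polynomial in $x_1,\dots,x_n$. Since $(1-z)(1-v_\kappa)\to0$ uniformly on $\T$, we have $bv_\kappa(s)\to b$ in norm as $\kappa\to1$. Fix $\kappa$ such that
\begin{equation}\label{equ:kappa}
bv_\kappa(s)\in\cC\qquad\text{and}\qquad\sqrt\kappa\,\frac{1-\theta}{1+\theta}>1-3\theta,
\end{equation}
and abbreviate $v=v_\kappa(s)$, $\alpha=\alpha_\kappa(s)$. Then $v^*v+\alpha^*\alpha=I$. Let $a\in\cA_n$ satisfy $a^*a=I-b^*b$, and define
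$$U=\tau_N(s)x_{n+1},\qquad V=\tau_N(s)x_{n+2},\qquad Y=Uav+\rho V\alpha.$$
By \eqref{equ:wandering}, $U$ and $V$ are isometries with orthogonal ranges. Hence $Y^*Y=v^*a^*av+\rho^2\alpha^*\alpha\le I$. The function $b'$ will be a multiple of $bv+Y$ for large $N$. Below, $o(1)$ stands for a number, or an operator, whose norm tends to $0$ as $N\to\infty$.

\smallskip
\emph{The norm.} Let $\mathcal M=\ran U\oplus\ran V$. By \eqref{equ:wandering} and \eqref{equ:tau},
\begin{equation}\label{equ:small}
\|(1-s)h\|=\sqrt{2/N}\,\|h\|,\qquad h\in\mathcal M.
\end{equation}
If a monomial in $x_1,\dots,x_n$ is not a power of $s$, then it begins with $s^jx_i$ for some $j\ge0$ and $i<n$, and its adjoint vanishes on $\mathcal M$. For the powers of $s$ we have $(1-s^*)s^{*j}=-s^{*(j+1)}(1-s)$. Thus \eqref{equ:small} shows that $b^*=(1-s^*)C^*$ is $o(1)$ on $\mathcal M$. As $\ran Y\subseteq\mathcal M$, we obtain
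$$(bv+Y)^*(bv+Y)=T+o(1),\qquad\text{where } T=v^*v+\rho^2\alpha^*\alpha .$$
Note that $\rho^2I\le T\le I$. So there are positive numbers $t_N\to1$ such that
$$b'=t_N(bv+Y)\in\cA_{n+2}$$
satisfies $\|b'\|_\infty<1$. The coefficients of $U$ and $V$ tend to $0$, and hence so do those of $Y$. Therefore $b'\to bv$ in $\cB$, and $b'\in\cU$ for large $N$.

\smallskip
\emph{The estimate for $|w|\le\theta\rho$.} Since $b'^*b'=T+o(1)$ and $\rho\|h\|\le\|T^{1/2}h\|$, we have
$$\|(b'-w)h\|\ge(1-\theta-o(1))\|T^{1/2}h\|$$
uniformly in $h$ and $w$. Thus for large $N$ the operator $\mu_w(b')$ is bounded below. It is a norm limit of polynomials, so its dilations converge to it in norm. Also $\|T^{1/2}h\|\ge\|vh\|\ge\sqrt\kappa\,|h(0)|$. Parts (d) and (b) of Lemma \ref{lem:Delta} now give
$$\delta(\mu_w(b'))=\Delta(\mu_w(b'))=\frac{\Delta(b'-w)}{|1-\overline wb'(0)|}\ge\sqrt\kappa\,\frac{1-\theta-o(1)}{1+\theta}.$$
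By \eqref{equ:kappa} this exceeds $1-3\theta$ for large $N$.

\smallskip
\emph{The estimates for $|w|>\rho$.} Let $w$ vary in the compact set $(\overline\D\setminus\Omega)\cup K_1\cup\dots\cup K_l$, on which $|w|>\rho$. The multipliers
$$H_w=1+(w-\rho V)^{-1}Y$$
are bounded uniformly in $w$ and $N$. They satisfy $H_w(0)=1$ and $\ran(H_w-1)\subseteq\mathcal M$. From
$$bv+Y-\rho V=(b+Ua-\rho\sqrt\kappa\,V)\,v$$
and \eqref{equ:small} we see that $b'-\rho V$ is $o(1)$ on $\mathcal M$. Hence $(b'-w)(H_w-1)=-Y+o(1)$, that is,
\begin{equation}\label{equ:factor}
(b'-w)H_w=bv-w+o(1),
\end{equation}
uniformly in $w$.

For $w\in\overline\D\setminus\Omega$ the inverses of $bv-w$ exist and are uniformly bounded. So if $N$ is large, then \eqref{equ:factor} shows that $b'-w$ is onto for all these $w$. A surjective multiplier is invertible, and thus $b'\in\cA(\Omega)$.

Finally, let $w_N\to w$ in $K_i$ along a subsequence, and let $h(0)=1$. By \eqref{equ:factor},
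$$\limsup_N\Delta(b'-w_N)\le\limsup_N\|(b'-w_N)H_{w_N}h\|=\|(bv-w)h\|.$$
We take the infimum over $h$ and use Lemma \ref{lem:Delta} (b) together with $b'(0)\to(bv)(0)$. This gives
$$\limsup_N\Delta(\mu_{w_N}(b'))\le\Delta(\mu_w(bv))<c_i.$$
By compactness of the $K_i$ we conclude that $b'\in\cC$ for large $N$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $\Theta$ be a nonconstant inner function, and set $\Sigma=\bigcup_{r<1}\sigma(\Theta_r)\subseteq\overline\D$. Theorem \ref{thm:test} (b), applied to $(\Theta-w)/3$ for $|w|<2$, shows that $\Sigma$ is open in $\C$. Hence $\Sigma\subseteq\D$, and then $\Sigma=\Omega(\Theta)$. Each set $\sigma(\Theta_r)$ contains $\Theta(0)$. It is also connected, for otherwise a Riesz projection would be a zero divisor in $\Hi$. Thus $\Omega(\Theta)$ is a domain.

By Theorem \ref{thm:test} (a) and (c),
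$$G(\Theta)=\bigcap_{n\ge1}\{w\in\D:\delta(\mu_w(\Theta))>1-1/n\}$$
is a $G_\delta$-set. It is contained in $\Omega(\Theta)$, since a nonconstant singular inner function $S$ has $\delta(S)=|S(0)|<1$.
\end{proof}

For the converse we will apply Theorem \ref{thm:step} along a sequence of discs.

\begin{lem}\label{lem:discs}
Let $\Omega\subseteq\D$ be a domain with $0\in\Omega$, and let $G$ be a $G_\delta$-subset of $\Omega$. There are $\lambda_n\in\Omega$, $\rho_n\in(0,1/2)$, and $\theta_n\in(0,1)$, $n\ge1$, such that the discs $D_n=D(\lambda_n,2\rho_n)$ and $D_n'=\overline D(\lambda_n,\theta_n\rho_n)$ lie in $\Omega$ and have the following properties.
\begin{enumerate}
\item[(a)] Each $w\in\D\setminus G$ lies in only finitely many $D_n$.
\item[(b)] If $w\in G$, then $\inf\{\theta_n:w\in D_n'\}=0$.
\item[(c)] If $w\in\Omega$, then $w\in D_n'$ for some $n$ with $\theta_n\le(1-|w|)/10$.
\item[(d)] Along some subsequence, $\lambda_n\to0$ and $\theta_n\to0$.
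\end{enumerate}
\end{lem}

\begin{proof}
Write $G=\bigcap_jG_j$ with open sets $\Omega=G_1\supseteq G_2\supseteq\cdots$. Fix $j$ with $G_j\ne\emptyset$. For $\lambda\in G_j$ put $\theta=(1-|\lambda|)/(20j)$, and choose $\rho<1/2$ so small that
$$|w-\lambda|<\tfrac12\dist(\lambda,\partial G_j)\qquad\text{for all }w\in D(\lambda,2\rho).$$
Then $\theta\le(1-|w|)/(10j)$ for these $w$. Cover each of the compact sets
$$\{\lambda\in G_j:2^{-i-1}\le\dist(\lambda,\partial G_j)\le2^{-i}\},\qquad i\ge0,$$
by finitely many discs $D(\lambda,\theta\rho)$ with centers in that set. The corresponding discs $D(\lambda,2\rho)$ are contained in $G_j$, and each point lies in only finitely many of them.

The discs obtained from all $j$ satisfy (a), (b), and (c). To obtain (d), we add a sequence of pairwise disjoint discs $D(\lambda,2\rho)\subseteq\Omega$ whose centers tend to $0$, with parameters $\theta\to0$.
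\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
By conformal invariance we may assume that $0\in\Omega$. Take the discs of Lemma \ref{lem:discs}, and define compact sets
$$K_m=\Big\{w:|w|\le\frac m{m+1}\Big\}\setminus\bigcup_{n>m}D_n,\qquad m\ge0.$$
By Lemma \ref{lem:discs} (a) they cover $\D\setminus G$.

Let $b_0=0$, $c_0=1/2$, and $\cU_0=\{f\in\cB:|f(0)|<1/2\}$, and fix a metric for the topology of $\cB$. For $n\ge1$ we will choose numbers $c_n<1$, open sets $\cU_n$ of diameter less than $1/n$ with $\overline{\cU_n}\subseteq\cU_{n-1}$, and functions $b_n\in\cA(\Omega)\cap\cU_n$ such that
\begin{align}
\Delta(\mu_w(b_n))&<c_m&&\text{for }w\in K_m,\ 0\le m\le n,\label{equ:upper}\\
\delta(\mu_w(f))&>1-3\theta_n&&\text{for }w\in D_n',\ f\in\cU_n.\label{equ:lower}
\end{align}
Note that \eqref{equ:upper} holds for $n=0$. Suppose that step $n-1$ is complete. The sets $K_0,\dots,K_{n-1}$ do not meet $D_n$. So Theorem \ref{thm:step} provides $b_n\in\cA(\Omega)\cap\cU_{n-1}$ which satisfies \eqref{equ:upper} for $m<n$, and for which the inequality in \eqref{equ:lower} holds with $f=b_n$. The function $(f,w)\mapsto\delta(\mu_w(f))$ is lower semicontinuous and $D_n'$ is compact. Hence \eqref{equ:lower} holds on every sufficiently small neighborhood $\cU_n$ of $b_n$. Since $\|b_n\|_\infty<1$, there is $c_n\in(0,1)$ with $\|\mu_w(b_n)\|_\infty<c_n$ for all $w\in K_n$. This gives \eqref{equ:upper} for $m=n$ and completes step $n$.

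The sequence $b_n$ converges in $\cB$ to a function $\Theta\in\bigcap_n\cU_n$. By \eqref{equ:lower} we have $\|\mu_{\lambda_n}(\Theta)\|>1-3\theta_n$, so Lemma \ref{lem:discs} (d) implies $\|\Theta\|=1$. Then $\|\Theta z^\omega\|=1$ for every word $\omega$. Since $I-\Theta^*\Theta\ge0$, it follows that $\Theta^*\Theta=I$. Thus $\Theta$ is inner, and it is nonconstant because $|\Theta(0)|<1/2$.

If $w\in G$, then $\delta(\mu_w(\Theta))=1$ by \eqref{equ:lower} and Lemma \ref{lem:discs} (b). If $w\in\D\setminus G$, then $w\in K_m$ for some $m$, and Theorem \ref{thm:test} (a) and \eqref{equ:upper} yield
$$\delta(\mu_w(\Theta))\le\liminf_n\Delta(\mu_w(b_n))\le c_m<1.$$
Hence $G(\Theta)=G$ by Theorem \ref{thm:test} (c).

If $w\in\D\setminus\Omega$, then all $\mu_w(b_n)$ are invertible. By Theorem \ref{thm:test} (b) all dilations of $\mu_w(\Theta)$ are invertible, so $\mu_w(\Theta)$ is singular. If $w\in\Omega$, then \eqref{equ:lower}, Lemma \ref{lem:discs} (c), and $|\Theta(0)|<1/2$ give
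$$\delta(\mu_w(\Theta))>1-\frac{1-|w|}3\ge\frac{1+2|w|}{2+|w|}\ge|\mu_w(\Theta(0))|.$$
By Theorem \ref{thm:test} (c), $\mu_w(\Theta)$ is not singular. Hence $\Omega(\Theta)=\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Arias and G. Popescu, \emph{Factorization and reflexivity on Fock spaces}, Integral Equations Operator Theory 23 (1995), 268--286.

\bibitem{DP} K. R. Davidson and D. R. Pitts, \emph{Invariant subspaces and hyper-reflexivity for free semigroup algebras}, Proc. London Math. Soc. (3) 78 (1999), 401--430.

\bibitem{Fr} O. Frostman, \emph{Potentiel d'\'equilibre et capacit\'e des ensembles avec quelques applications \`a la th\'eorie des fonctions}, Medd. Lunds Univ. Mat. Sem. 3 (1935), 1--118.

\bibitem{Ga} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{ITM} C. T. Ionescu Tulcea and G. Marinescu, \emph{Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math. (2) 52 (1950), 140--147.

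\bibitem{JMS1} M. T. Jury, R. T. W. Martin, and E. Shamovich, \emph{Blaschke--singular--outer factorization of free non-commutative functions}, Adv. Math. 384 (2021), 107720.

\bibitem{JMS2} M. T. Jury, R. T. W. Martin, and E. Shamovich, \emph{Non-commutative rational functions in the full Fock space}, Trans. Amer. Math. Soc. 374 (2021), 6727--6749.

\bibitem{MS} R. T. W. Martin and J. Sampat, \emph{A non-commutative de Branges--Rovnyak model for row contractions}, preprint, arXiv:2601.05211.

\bibitem{McC} S. McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. 326 (2001), 193--203.

\bibitem{MP} R. McLaughlin and G. Piranian, \emph{The exceptional set of an inner function}, \"Osterreich. Akad. Wiss. Math.-Naturwiss. Kl. S.-B. II 185 (1976), 51--54.

\bibitem{PoMulti} G. Popescu, \emph{Multi-analytic operators on Fock spaces}, Math. Ann. 303 (1995), 31--46.

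\bibitem{PoEnt} G. Popescu, \emph{Entropy and multivariable interpolation}, Mem. Amer. Math. Soc. 184 (2006), no. 868.

\bibitem{PoHolo} G. Popescu, \emph{Free holomorphic functions on the unit ball of $B(\mathcal H)^n$}, J. Funct. Anal. 241 (2006), 268--333.

\end{thebibliography}

\end{document}
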